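# Thom transversality and Thom–Boardman loci in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be any smooth subvariety of the space of $m$-jets of maps between smooth varieties in characteristic $p$. We prove that the $m$-jet of a general map is transverse to $Z$ outside a set of dimension at most $\lfloor m/(p-1)\rfloor-1$, and that this bound is sharp. In particular, Thom's jet transversality theorem holds exactly when $p>m+1$. We then treat Thom–Boardman loci of all orders in all characteristics. Their codimensions are given by Boardman's formula with $p$-regular partitions in place of partitions, and we find the exact dimensions of their singular loci.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let $X,Y$ be smooth irreducible varieties of dimensions $n,r\ge1$, and let $J^l$ be the variety of $l$-jets of maps $X\to Y$. A set of negative dimension is empty.

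A family of maps $W\times X\to Y$, with $W$ an irreducible variety, is **$l$-full** if the jet map $W\times X\to J^l$ is flat. For example, a finite-dimensional vector space of maps $X\to\mathbb A^r$ is $l$-full if it surjects onto the $l$-jets at each point. We call such a vector space **doubly $l$-full** if it surjects onto the pairs of $l$-jets at any two distinct points. For $X\subset\mathbb A^N$, the polynomial maps of degree at most $d$ are doubly $l$-full when $d\ge 2l+1$. Results on general members of vector spaces of maps extend to all infinite fields by passing to the algebraic closure.

### Previous results

In characteristic zero, Thom's jet transversality theorem follows from generic smoothness. Together with Boardman's theorem [Bo] (see also [Ma]), it shows that the Thom–Boardman loci of a general map are smooth of known codimension. Mount and Villamayor [MV] gave an algebraic construction of the strata.

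Generic smoothness fails in positive characteristic. The best results I know there are the following.

* Kollár [Ko, Proposition 18] treated critical points of functions.
* Roberts [R] treated corank-one loci $S_1^{(q)}$ of generic projections of suitably embedded varieties, with $n\le r$. They are smooth unless $p$ divides $q+1$.
* Braune [Br, Theorem 1.1] treated all first-order critical loci of a general member of a vector space of maps $X\to\mathbb A^r$ separating 2-jets. They are smooth, except that the corank-one locus may have finitely many singular points when $p=2$. He also found the codimensions of the second-order loci, but proved their smoothness only for $p=0$ [Br, Theorem 1.3]. He announced an extension to other targets.

### Transversality to an arbitrary subvariety

Let $Z\subset J^m$ be a smooth locally closed subvariety. If $j^mf(x)\in Z$, the **defect** of $f$ at $x$ is the dimension of the cokernel of
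$$T_xX\longrightarrow T_{j^mf(x)}J^m/T_{j^mf(x)}Z .$$
Defect zero means transversality. Put
$$q=0\quad\text{if }p=0,\qquad q=\min\Big(n,\Big\lfloor \frac m{p-1}\Big\rfloor\Big)\quad\text{if }p>0.$$

**Theorem A.** *Let $f$ be general in an $(m+1)$-full family. For every $s\ge1$, the set of points of defect at least $s$ has dimension at most $q-s$. In particular, $j^mf$ is transverse to $Z$ if $p=0$ or $p>m+1$.*

*For all $n,r,m,p$ and $1\le s\le\min(q,r)$, the bound is attained by some $Z$ and some family. Thus the transversality theorem fails for every $n,r$ when $0<p\le m+1$.*

For $m=1$, this gives smoothness when $p\neq2$ and isolated singularities when $p=2$, for every smooth first-order condition.

### Thom–Boardman loci

The *rank $e$ stratum* of a coherent sheaf is the locally closed subscheme $V(\mathrm{Fitt}_{e-1})\setminus V(\mathrm{Fitt}_e)$. A morphism factors through it exactly when the pullback of the sheaf is locally free of rank $e$. We use Thom's definition in scheme-theoretic form:
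$$\Sigma^{\varnothing}(f)=X,\qquad \Sigma^{I,e}(f)=\text{the rank $e$ stratum of }\Omega_{\Sigma^I(f)/Y}.$$
Here $I=(i_1,\dots,i_m)$ with $i_0:=n\ge i_1\ge\dots\ge i_m\ge0$. In §4 we construct subschemes $\Sigma^I\subset J^m$ with $\Sigma^I(f)=(j^mf)^{-1}\Sigma^I$. For $m\ge p>0$, these loci can differ from those defined by higher-order differentials, as in [R] and [V].

For a partition $\lambda$, write $\lambda\subset I$ if it has at most $m$ parts and $\lambda_s\le i_s$ for each part. Call $\lambda$ **regular** if $p=0$ or no part occurs $p$ or more times. Let $\mu(I)$ be the number of nonempty regular partitions $\lambda\subset I$, and set
$$\nu(I)=r\,\mu(I)-\sum_{s=1}^m(i_{s-1}-i_s)\,\mu(i_s,\dots,i_m).$$
For $p=0$ or $p>m$, this is Boardman's number.

**Theorem B.** *In every characteristic, a nonempty $\Sigma^I$ is smooth and irreducible of codimension $\nu(I)$ in $J^m$, and $\Sigma^{I,i_m}$ is then also nonempty. If $0\le e\le e'$ and $\Sigma^{I,e'}\ne\varnothing$, then*
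$$\nu(I,e')-e(e'-e)\ \ge\ \nu(I,e),\tag{1}$$
*with equality exactly when $e'$ is the least integer $\ge e$ whose stratum is nonempty.*

The last assertion determines numerically, by descending induction on $e$, which strata $\Sigma^{I,e}$ are nonempty.

**Theorem C.** *Suppose $\Sigma^I\neq\varnothing$ and $m\ge1$. Put $c=r-n+i_1$, and let $f$ be general in an $(m+1)$-full family. Then $\Sigma^I(f)$ is empty or of pure codimension $\nu(I)$. It is smooth if $c=0$ or $i_m=0$. Otherwise, let $e_0$ be the least $e\ge1$ with $\Sigma^{I,e}\neq\varnothing$. Then*
$$\dim\operatorname{Sing}\Sigma^I(f)\ \le\ d(I):=\min\big(\nu(I),\,n+1-e_0\big)-\nu(I,1).$$
*If the family is doubly $(m+1)$-full and $d(I)\ge0$, equality holds.*

So, for sufficiently large linear families, Theorem C decides the smoothness of every Thom–Boardman locus in every characteristic. In §6 we list all singular cases in orders one and two. The first list also supplies a range of exceptions missing from the statement of [Br, Theorem 1.1].

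Avoiding Sard's theorem by bounding the codimension of the non-transverse $(m+1)$-jets is an idea of Gromov [G, p. 33]. It was carried out for real analytic submanifolds by Bernard and Mandorino [BM], and it is also Braune's method for critical loci. Our proof of Theorem B adapts the Jacobian extensions and special coordinates of Boardman and Mather, and uses the Grassmannian construction recalled in [Br, §10].

## 2. Jets and general members

Work on affine open sets with étale coordinates $x_1,\dots,x_n$ on $X$ and $u^1,\dots,u^r$ on $Y$. Then $J^l$ is the product of $X\times Y$ with an affine space. Its additional coordinates $u^h_\alpha$, for $1\le|\alpha|\le l$, are the Taylor coefficients. Put $u^h_0=u^h$.

The ring $R=\bigcup_l\mathcal O(J^l)$ has commuting derivations $D_1,\dots,D_n$, given by
$$D_ix_j=\delta_{ij},\qquad D_iu^h_\alpha=(\alpha_i+1)u^h_{\alpha+\epsilon_i},$$
where $\epsilon_i$ is the $i$th unit vector. For $g\in\mathcal O(J^l)$ put $d_Hg=\sum_i(D_ig)\,dx_i$. The chain rule gives
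$$(j^{l+1}f)^*d_Hg=d(g\circ j^lf).\tag{2}$$
In particular, $d_H$ is independent of the coordinates.

Let $S_l$ be the space of $r$-tuples of homogeneous polynomials of degree $l$ in $n$ variables. The fibres of $J^l\to J^{l-1}$ are affine spaces under $S_l$. If $Y=\mathbb A^r$, the coordinates are centred at $x$, and $\phi\in S_{l+1}$, then
$$d_x\big(j^l(f+\phi)\big)(v)=d_x(j^lf)(v)+\partial_v\phi .\tag{3}$$

**Lemma 1.** *Let $B\subset J^l$ be irreducible and locally closed of codimension $b$. For general $f$ in an $l$-full family, $(j^lf)^{-1}B$ is empty or of pure dimension $n-b$. It is nonempty if $b\le n$ and the family is doubly $l$-full.*

*Proof.* By flatness, the preimage $\mathcal B\subset W\times X$ of $B$ is empty or of pure codimension $b$. The first assertion follows from the theorem on fibre dimensions.

In the doubly full case, $\mathcal B$ is an affine bundle over $B$, hence irreducible. Fix $z\in B$ with source $x$. The maps $f\in W$ with $j^lf(x)=z$ form an $l$-full family on $X\setminus\{x\}$. For a general such $f$, the fibre of $\mathcal B\to W$ therefore has dimension at most $n-b$, and it contains $x$. Since $\dim\mathcal B=\dim W+n-b$, the map $\mathcal B\to W$ is dominant. ∎

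## 3. Proof of Theorem A

The defect depends only on the $(m+1)$-jet. Let $B$ be an irreducible component, with its reduced structure, of the locally closed set of $(m+1)$-jets of defect at least $s$. Suppose that $B$ has codimension $n-d$ with $d\ge0$. By Lemma 1, it suffices to prove $d+s\le q$.

**Step 1: contact forms conormal to $B$.** Choose a chart meeting $B$. Let $\mathfrak p\subset R$ be the prime generated by the ideal of $B$, let $A=R_{\mathfrak p}$, and let $L$ be its residue field. The vector space $\Omega=\Omega_{A/k}\otimes_A L$ has a basis consisting of the $dx_i$ and the forms
$$\theta^h_\alpha=du^h_\alpha-d_Hu^h_\alpha .$$
The span $\mathcal C$ of the $\theta^h_\alpha$ is the space of forms that vanish on all $D_i$. The *order* of a nonzero element of $\mathcal C$ is the largest $|\alpha|$ that occurs in it. Note that its coefficient of $\theta^h_\alpha$ equals its coefficient of $du^h_\alpha$.

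Since $B$ is generically smooth, $\mathfrak pA$ is generated by functions $g_1,\dots,g_{n-d}$ on $J^{m+1}$ whose differentials are independent in $\Omega$. Let $N$ be the span of these differentials, and put
$$\Xi=N\cap\mathcal C,\qquad V=\Big\{v\in L^n:\ \sum_i v_iD_ig_j=0\text{ in $L$ for all }j\Big\}.$$
These are the two kernels of the matrix $(D_ig_j)$. Hence
$$e:=\dim V=d+\dim\Xi.\tag{4}$$

All elements of $\Xi$ have order at most $m+1$. Local equations of $Z$ lie in $\mathfrak pA$ and can be chosen with independent differentials. By (2) and the definition of the defect, an $s$-dimensional space of linear combinations of these differentials vanishes on all $D_i$. Therefore
$$\Xi\text{ contains an $s$-dimensional space of forms of order at most }m.\tag{5}$$
In particular, $n\ge e\ge d+s\ge1$.

**Step 2: differentiation along $V$.** Let $v\in V$. Lift its coordinates to $A$ and put $\tilde v=\sum v_iD_i$. This derivation preserves $\mathfrak pA$. Its Lie derivative
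$$\mathcal L(g\,dg')=\tilde v(g)\,dg'+g\,d(\tilde vg')$$
therefore acts on $\Omega$ and preserves $N$. Since the $D_i$ commute,
$$\mathcal L\theta^h_\alpha=\sum_iv_i\big(dD_iu^h_\alpha-d_HD_iu^h_\alpha\big)=\sum_iv_i(\alpha_i+1)\,\theta^h_{\alpha+\epsilon_i}.\tag{6}$$
So $\mathcal L$ preserves $\mathcal C$, and hence $\Xi$.

**Step 3: a form of maximal order.** Choose a nonzero $\xi\in\Xi$ of maximal order $\ell$. Regard its part of order $\ell$ as a nonzero linear functional $\sigma$ on $S_\ell\otimes L$, by letting $\theta^h_\alpha$ extract the coefficient of $x^\alpha$ in the $h$th component. By (6), the part of order $\ell+1$ of $\mathcal L\xi$ is the functional $\sigma\circ\partial_v$. By maximality of $\ell$,
$$\sigma\circ\partial_v=0\qquad\text{for all }v\in V.$$

Make an $L$-linear change of the polynomial variables so that $V=\langle\partial_1,\dots,\partial_e\rangle$. A monomial $x^\alpha$ lies in the image of $\partial_i$ unless $\alpha_i+1=0$ in $k$. Since $\sigma\ne0$, there is an $\alpha$ with $|\alpha|=\ell$ and $\alpha_i+1=0$ in $k$ for all $i\le e$. Thus
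$$p>0\qquad\text{and}\qquad e(p-1)\le\ell .$$

If $\ell\le m$, this gives $(d+s)(p-1)\le m$. If $\ell=m+1$, then $\dim\Xi\ge s+1$ by (5). By (4) we get $(d+s+1)(p-1)\le m+1$, and again $(d+s)(p-1)\le m$. Hence $d+s\le q$.

**Sharpness.** Let $X=\mathbb A^n$, $Y=\mathbb A^r$ and $1\le s\le\min(q,r)$. Put $\beta=(p-1)(\epsilon_1+\dots+\epsilon_q)$ and
$$Z=\{x_{q+1}=\dots=x_n=0,\quad u^1_\beta=\dots=u^s_\beta=0\}\subset J^m .$$
Since $D_iu^h_\beta=0$ for $i\le q$, every map $f$ has defect $s$ at every point of $(j^mf)^{-1}Z$. For general $f$ in a doubly $(m+1)$-full family, this set is nonempty of dimension $q-s$, by Lemma 1. ∎

## 4. Proof of Theorem B

### 4.1. The universal strata

Put $\Sigma^\varnothing=J^0$. Given $\Sigma^I\subset J^m$, let $P^I$ be its preimage in $J^{m+1}$. Let $\mathcal Q^I$ be the quotient of the pullback of $\Omega_X$ to $P^I$ by the forms $d_Hu^h$ and $d_Hg$, where $g$ runs over local equations of $\Sigma^I$. Define $\Sigma^{I,e}$ to be the rank $e$ stratum of $\mathcal Q^I$.

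By (2) and induction, $\Sigma^I$ pulls back to $\Sigma^I(f)$, and $\mathcal Q^I$ pulls back to $\Omega_{\Sigma^I(f)/Y}$. The construction is compatible with étale charts, so in local arguments we may take $Y=\mathbb A^r$.

On $\Sigma^{I,e}$, the dual of $\mathcal Q^I$ is a rank $e$ subbundle $K_{m+1}$ of the pullback of $T_X$. Put $K_0=T_X$, and write $I_s=(i_1,\dots,i_s)$. For $m\ge1$, the equations of $\Sigma^I$ include those of $\Sigma^{I_{m-1}}$. Hence $\mathcal Q^I$ is the quotient of $K_m^\vee$ by the forms $d_Hg$. In particular, $K_{m+1}\subset K_m$.

### 4.2. Adapted coordinates

Fix a closed point of $\Sigma^I$, represented by a germ $f$ at $x$ with $f(x)=0$. In §§4.2–4.3, $K_s$ denotes the fibre of that bundle at the jet of $f$.

Let $F_s=\Sigma^{I_s}(f)\cap f^{-1}(0)$, with ideal $\mathfrak a_s\subset\mathcal O_{X,x}$. By base change, $F_s$ is the rank $i_s$ stratum of $\Omega_{F_{s-1}/k}$. This has three consequences.

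* The symbol $I$ depends only on the germ of the scheme $F_0=f^{-1}(0)$.
* We have $K_s=T_xF_{s-1}$.
* The ideal $\mathfrak a_s$ is generated by $\mathfrak a_{s-1}$ and the minors of size $n-i_s+1$ of the Jacobian matrix of generators of $\mathfrak a_{s-1}$.

Since the ideals increase, we can choose regular parameters $x_1,\dots,x_n$ with
$$x_l\in\mathfrak a_{s-1}\quad\text{whenever } l>i_s,\qquad 1\le s\le m.$$
Then $K_s=\langle\partial_1,\dots,\partial_{i_s}\rangle$. We remain free to change $x_1,\dots,x_{i_m}$ linearly.

In these coordinates, let $f_s$ be the homogeneous term of degree $s$ of $f$, and let $f_{\le s}$ be its Taylor polynomial of degree $s$. For a partition $\lambda$, put $\partial_\lambda=\partial_{\lambda_1}\partial_{\lambda_2}\cdots$. Observe that a multiset of positive integers forms a partition contained in $I$ exactly when its elements can be placed in distinct positions, with the element in position $s$ at most $i_s$.

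**Lemma 2.**

1. *$\partial_\lambda f(x)=0$ for all $\lambda\subset I$.*
2. *For $1\le s\le m$, the map $d_x(j^sf_{\le s})$ sends $K_s$ into the tangent space of $\Sigma^{I_s}$.*

*Proof.* For an ideal $\mathfrak a$, let $\Delta_i\mathfrak a$ be the ideal generated by $\mathfrak a,\partial_1\mathfrak a,\dots,\partial_i\mathfrak a$. A minor of size $n-i_s+1$ must use one of the first $i_s$ columns. So
$$\mathfrak a_s\subset\Delta_{i_s}\mathfrak a_{s-1}.\tag{7}$$
This inclusion holds in any coordinates.

In our coordinates it is an equality. Indeed, for $g\in\mathfrak a_{s-1}$ and $l\le i_s$, the derivative $\partial_lg$ is the minor with rows $g,x_{i_s+1},\dots,x_n$ and columns $l,i_s+1,\dots,n$. Hence $\mathfrak a_m$ is generated by the components of the $\partial_\lambda f$ with $\lambda\subset I$. As $x\in F_m$, this proves (1).

The germ $f_{\le s}$ has the same $s$-jet as $f$, and so has symbol $I_s$. By (7), its ideal $\mathfrak a_s(f_{\le s})$ is contained in the ideal generated by the components of the $\partial_\lambda f_{\le s}$ with $\lambda\subset I_s$. These vanish at $x$ by (1). Moreover, $\partial_l\partial_\lambda f_{\le s}(x)=0$ for $l\le i_s$. If $\lambda$ has $s$ parts, this holds for degree reasons. Otherwise it follows from (1), by placing $l$ in position $s$. Thus $K_s\subset T_x\Sigma^{I_s}(f_{\le s})$, which proves (2). ∎

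### 4.3. The number of new equations

Let $\Lambda=k[\partial_1,\dots,\partial_n]/(\partial_1^p,\dots,\partial_n^p)$, with no relations if $p=0$. It has as a basis the $\partial_\lambda$ with $\lambda$ regular. It acts on $\bigoplus_lS_l^*$ by $v\xi=\xi\circ\partial_v$. Since $\partial^\alpha x^\beta=\alpha!\,\delta_{\alpha\beta}$ when $|\alpha|=|\beta|$, the space $N_0:=S_0^*$ generates a free submodule $\Lambda\otimes N_0$ of rank $r$. A product of subspaces will mean the span of the products.

For $1\le s\le m$, let $N_s\subset S_s^*$ be the span of the differentials at $j^sf(x)$ of the equations of $\Sigma^{I_s}$, restricted to the fibre of $J^s\to J^{s-1}$. For $0\le s\le m$ and $\phi\in S_{s+1}$, define a pairing
$$\beta_s(\phi):K_s\times N_s\to k,\qquad (v,\xi)\mapsto\xi(\partial_v\phi).$$

Parametrize the fibre of $J^{s+1}\to J^s$ over $j^sf(x)$ by $\phi\mapsto f_{\le s}+\phi$. On this fibre,
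$$\mathcal Q^{I_s}=\operatorname{coker}\big(\beta_s(\phi):N_s\to K_s^*\big).\tag{8}$$
For $s=0$ this is the definition. For $s\ge1$, let $g$ be an equation of $\Sigma^{I_s}$ and $v\in K_s$. Then $d_Hg(v)$ vanishes at $\phi=0$ by Lemma 2(2), so it equals $dg(\partial_v\phi)$ by (3). This proves (8).

Let $s<m$. By (8), the left kernel of $\beta_s(f_{s+1})$ is $K_{s+1}$. Its right kernel $M_s$ therefore has codimension $i_s-i_{s+1}$ in $N_s$.

The tangent space to the scheme of pairings of a fixed rank consists of the pairings that vanish on the product of the two kernels. So by (8), the tangent space to the fibre of $\Sigma^{I_{s+1}}\to J^s$ is
$$\{\psi\in S_{s+1}:\ \beta_s(\psi)(K_{s+1},M_s)=0\}.$$
Its annihilator is $N_{s+1}$. Hence
$$N_{s+1}=K_{s+1}M_s .\tag{9}$$
In particular, $N_s\subset K_s\cdots K_1\otimes N_0$.

**Lemma 3.** *Let $0\le s<m$, and let $\Lambda'\subset\Lambda$ be the subalgebra generated by $K_{s+1}$. For every finite-dimensional subspace $U\subset\Lambda'$,*
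$$\dim UM_s=\dim UN_s-(i_s-i_{s+1})\dim U .$$

*Proof.* Write $\Lambda=\Lambda'\otimes\Lambda''$, where $\Lambda''$ is generated by the $\partial_l$ with $l>i_{s+1}$. For $\xi\in S_s^*$, let $b(\xi)\in K_s^*$ be the functional $v\mapsto\xi(\partial_vf_{s+1})$. Define a $\Lambda'$-linear map
$$\Theta:\Lambda\otimes N_0\to\Lambda'\otimes K_s^*$$
on homogeneous $\eta\in\Lambda''\otimes N_0$ by $\Theta(\eta)=1\otimes b(\eta)$ if $\deg\eta=s$, and $\Theta(\eta)=0$ otherwise.

We claim that $\Theta(\xi)=1\otimes b(\xi)$ for all $\xi\in N_s$. It suffices to check this for $\xi=\partial_\lambda\otimes\xi_0$, where $\xi_0\in N_0$ and $\lambda\subset I_s$ has $s$ parts. If all parts exceed $i_{s+1}$, it is the definition. Otherwise $\lambda_s\le i_{s+1}$ and $\Theta(\xi)=0$. For $l\le i_s$, place $l$ in position $s$ and move $\lambda_s$ to position $s+1$. Lemma 2(1) then gives $\partial_l\partial_\lambda f(x)=0$. So $b(\xi)=0$ as well, and the claim follows.

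Choose a complement $N'$ of $M_s=\ker(b|_{N_s})$ in $N_s$. By the claim, $\Theta$ kills $UM_s$, while the composite
$$U\otimes N'\to UN'\xrightarrow{\ \Theta\ }\Lambda'\otimes K_s^*$$
is the injective map $u\otimes\xi\mapsto u\otimes b(\xi)$. Therefore $UN_s=UM_s\oplus UN'$ and $UN'\cong U\otimes N'$. ∎

For any symbol, let $\tau$ count the regular partitions contained in it whose number of parts equals the length of the symbol. Thus $\tau(I,e)=\mu(I,e)-\mu(I)$.

**Lemma 4.** *For every $e$-dimensional subspace $E\subset K_m$,*
$$\dim EN_m=\nu(I,e)-\nu(I)+e(i_m-e).$$

*Proof.* We may assume $E=\langle\partial_1,\dots,\partial_e\rangle$. Put $U_s=EK_m\cdots K_{s+1}\subset\Lambda$, so that $U_m=E$. Counting monomials gives $\dim U_s=\tau(i_{s+1},\dots,i_m,e)$. By (9), $U_{s+1}N_{s+1}=U_sM_s$. Applying Lemma 3 for $s=0,\dots,m-1$ gives
$$\dim EN_m=r\,\tau(I,e)-\sum_{s=1}^m(i_{s-1}-i_s)\,\tau(i_s,\dots,i_m,e).$$
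This is the stated number, by the definition of $\nu$ and the equality $\mu(e)=e$. ∎

### 4.4. The induction

The stratum $\Sigma^\varnothing$ is smooth and irreducible of codimension $0$. Suppose that $\Sigma^I$ is nonempty, smooth and irreducible of codimension $\nu(I)$, and let $0\le e\le i_m$.

Let $G\to\Sigma^I$ be the Grassmann bundle of $e$-planes $E\subset K_m$. Let
$$\widetilde\Sigma_e\subset G\times_{\Sigma^I}P^I$$
be the closed subscheme on which $K_m^\vee\to E^\vee$ factors through $\mathcal Q^I$. Its equations are affine-linear in the fibre coordinates of $J^{m+1}\to J^m$.

By (8), the solutions over a closed point of $G$ are the jets $f_{\le m}+\phi$ with $\phi\in(EN_m)^\perp$. So the system is solvable at every closed point, and by Lemma 4 its linear part has constant rank. As $G$ is reduced, the cokernel of the linear part is locally free, and the constant term maps to zero in it. Hence $\widetilde\Sigma_e$ is an affine bundle over $G$. It is nonempty, smooth and irreducible, and
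$$\dim\widetilde\Sigma_e=\dim J^{m+1}-\nu(I)+e(i_m-e)-\dim EN_m=\dim J^{m+1}-\nu(I,e).$$

The scheme $\widetilde\Sigma_e$ parametrizes the locally free rank $e$ quotients of $\mathcal Q^I$. Where $\mathcal Q^I$ is locally generated by $e$ elements, any such quotient map is an isomorphism. So $\Sigma^{I,e}$ is isomorphic to an open subscheme of $\widetilde\Sigma_e$, and to all of it if $e=i_m$. This proves the first assertion of Theorem B.

Finally, $\widetilde\Sigma_e$ is the disjoint union of $\mathrm{Gr}(e,e')$-bundles over the nonempty strata $\Sigma^{I,e'}$ with $e'\ge e$. These pieces have dimensions $\dim J^{m+1}-\nu(I,e')+e(e'-e)$. The piece with the least $e'$ is open, hence dense, and all the others have smaller dimension. This proves (1) and its equality case. ∎

## 5. Proof of Theorem C

The codimension statement follows from Theorem B and Lemma 1. Consequently, for general $f$, the singular points of $\Sigma^I(f)$ are exactly the points where $j^mf$ is not transverse to $\Sigma^I$. Let $B\subset P^I$ be the closed set of non-transverse $(m+1)$-jets.

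Put $a=i_1$ and $t=n-a=r-c$. If $a=0$ or $c=0$, then $df$ has maximal rank along $\Sigma^I(f)$, and this scheme is open in $X$. So assume $a,c\ge1$. Write $\nu=\nu(I)$. Since $\Sigma^I$ lies over $\Sigma^{(a)}$, we have $\nu\ge ac\ge a$.

**Lemma 5.** *Suppose $\Sigma^{I,e}\ne\varnothing$. If $e\ge1$, then $B\cap\Sigma^{I,e}$ is nonempty, of codimension $\max(0,\,n-\nu-e+1)$ in $\Sigma^{I,e}$. If $e=0$, it is empty or has this codimension.*

*Proof.* Using étale charts and translations, we may work with jets of maps $(\mathbb A^n,0)\to(\mathbb A^r,0)$. Denote the space of such $l$-jets by $J_0^l(n,r)$, and its strata by $\Sigma_0^I(n,r)$. These strata are smooth, since $\Sigma^I=\mathbb A^n\times\mathbb A^r\times\Sigma^I_0(n,r)$.

Split the source coordinates as $(y,z)\in\mathbb A^a\times\mathbb A^t$, and write $f=(f',f'')$ with values in $\mathbb A^t\times\mathbb A^c$. Let $\mathcal U^l\subset J_0^l(n,r)$ be the open set on which $\Phi=(y,f')$ is invertible. Up to permutations of the coordinates, these open sets cover the jets of rank $t$.

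The assignment $f\mapsto(\Phi,g)$, with $g=f''\circ\Phi^{-1}$, identifies $\mathcal U^l$ with the product of a smooth variety and $J^l_0(n,c)$. Membership in the strata and in $B$ is invariant under changes of source coordinates, so it depends only on $g$. We may therefore compute with
$$f=(z,g(y,z)),\qquad g=g_0(y)+\sum_{l=1}^t z_l\,g_l(y)+O(z^2).$$

Here $f^{-1}(0)\cong g_0^{-1}(0)$. By §4.2, the germs $f$ and $g_0:\mathbb A^a\to\mathbb A^c$ have the same symbols. Thus, for the smooth morphism $\kappa:\mathcal U^m\to J_0^m(a,c)$ sending $f$ to $g_0$, we have
$$\Sigma_0^I(n,r)\cap \mathcal U^m=\kappa^{-1}\Sigma_0^I(a,c).$$
This is an equality of schemes, because both sides are reduced. It identifies the normal space of $\Sigma^I$ with the $\nu$-dimensional normal space $\mathcal N$ of $\Sigma^I_0(a,c)$ at $g_0$.

The jet of $f$ at a point $(\bar y,\bar z)$, translated to the origin, is sent by $\kappa$ to the $m$-jet of $g(\bar y+y,\bar z)-g(\bar y,\bar z)$. So the map $T_0\mathbb A^n\to\mathcal N$ is
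$$\partial_{y_j}\mapsto[\partial_{y_j}g_0],\qquad\partial_{z_l}\mapsto[g_l].$$
The brackets mean that we discard the constant term and the terms of degree above $m$, and take the class in $\mathcal N$.

Fix the $(m+1)$-jet $g_0\in\Sigma_0^{I,e}(a,c)$. This fixes the map from $K_1=\langle\partial_{y_j}\rangle$ to $\mathcal N$. Its kernel is $K_{m+1}$, of dimension $e$, so its cokernel has dimension $b=\nu-a+e\ge e$. The images of the $\partial_{z_l}$ in this cokernel form a $b\times t$ matrix. This matrix is a surjective linear function of the remaining coefficients of the $(m+1)$-jet of $g$.

The jet lies in $B$ exactly when the matrix has rank less than $b$. For $b\ge1$, this condition is nonempty of codimension
$$\max(0,t-b+1)=\max(0,n-\nu-e+1).$$
For $b=0$, which forces $e=0$, it is empty. ∎

By Lemma 5, the part of $B$ with $e=0$ has codimension at least $n+1$ in $J^{m+1}$. With Lemma 1, this settles the case $i_m=0$.

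For a nonempty stratum with $e\ge1$, Lemma 5 and (1) give
$$\begin{aligned}n-\operatorname{codim}_{J^{m+1}}(B\cap\Sigma^{I,e})&=\min(\nu,\,n+1-e)-\big(\nu(I,e)-(e-1)\big)\\&\le\min(\nu,\,n+1-e_0)-\nu(I,1)=d(I),\end{aligned}$$
with equality for $e=e_0$. Applying Lemma 1 to the components of $B$ completes the proof. ∎

## 6. Explicit consequences

Let $a=i_1$ and $c=r-n+a$ be the dimensions of the kernel and cokernel of $df$, and assume $a,c\ge1$. Put $i=\min(a,c)$.

Braune's $\Sigma^i(f)$ is our $\Sigma^{(a)}(f)$, and his $\Sigma^{i,j}(f)$ is our $\Sigma^{(a,j)}(f)$. To see this, choose local frames in which $df=\operatorname{diag}(1_{n-a},M)$. The entries of $M$ define $\Sigma^{(a)}(f)$. Their differentials, restricted to $K_1$, present $\Omega_{\Sigma^{(a)}(f)/Y}$, and they are also the entries of his second intrinsic differential. In particular, $K_2$ is the radical of the Hessian $K_1\times K_1\to\operatorname{coker}df$, which is alternating when $p=2$.

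Put $D=n-\nu(I)$ and $\gamma(e)=\nu(I,e)-\nu(I)$. Theorems B and C give
$$\gamma(e_0)=\gamma(1)+e_0-1,\qquad d(I)=-\gamma(1)+\min(0,D+1-e_0).\tag{10}$$

**Corollary 6 (first order).** *For general $f$ in a 2-full family, Braune's critical locus $\Sigma^i(f)$ is smooth unless all of the following hold:*
$$p=2,\qquad i=1,\qquad r\le2n-1,\qquad r>1\text{ or }n\text{ is odd}.$$
*When they all hold, its singular locus is finite, and it is nonempty if the family is doubly 2-full.*

*Proof.* For $p\ne2$ we have $\gamma(1)=ca-a+1>0$. For $p=2$ we have $\gamma(1)=(a-1)(c-1)$, which vanishes exactly when $i=1$.

Let $p=2$. If $a=1$, then $e_0=1$ and $D=2n-r-1$. If $c=1$, then $D=r-1$ and $\gamma(e)=\binom e2$, so $e_0\in\{1,2\}$ by (10). An alternating form has even rank, so $e_0\equiv a=n-r+1 \pmod 2$. Now apply (10). ∎

The range $p=2$, $i=1$, $1<r<n$ is missing from the exceptions listed in [Br, Theorem 1.1], although it is consistent with [Br, Proposition 11.6]. The mechanism is visible for $f=(z,g(x,y,z))$. The critical curve $g_x=g_y=0$ has Jacobian matrix
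$$\begin{pmatrix}0&g_{xy}&g_{xz}\\ g_{xy}&0&g_{yz}\end{pmatrix},$$
which drops rank under the single further condition $g_{xy}=0$.

**Corollary 7 (second order).** *Suppose $\Sigma^{(a,j)}\ne\varnothing$, $a,c\ge1$ and $D=n-\nu(a,j)\ge0$. For general $f$ in a 3-full family, $\Sigma^{(a,j)}(f)$ is smooth outside the cases below. The last column bounds the dimension of its singular locus, and is exact for doubly 3-full families.*

| $p$ | Case | $\gamma(1)$ | $e_0$ | $d(a,j)$ |
|---|---|---|---|---|
| 3 | $j=1$, and $a=1$ or $c=1$ | $0$ | 1 | $0$ |
| 2 | $j=1$ | $0$ | 1 | $0$ |
| 2 | $j=2$, and $a=2$ or $c=1$ | $-1$ | 2 | $\min(1,D)$ |
| 2 | $j=3$, $c=1$ | $-1$ | 3 | $\min(1,D-1)$ |
| 2 | $j=a=3$, $c=2$ | $0$ | 3 | $\min(0,D-2)$ |
| 2 | $j=4$, $c=1$ | $0$ | 1 | $0$ |

*Proof.* By Theorem C we may assume $j\ge1$. Put $w=(c-1)(a-j)$. Since $\tau(a,j,e)=\tau(j,j,e)+(a-j)\tau(j,e)$, we have
$$\gamma(e)=c\,\tau(j,j,e)+w\,\tau(j,e)-e(j-e).$$
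In particular,
$$\gamma(1)=\begin{cases}c\binom{j+1}2+wj-(j-1),&p\ne2,3,\\[2pt] c\big(\binom{j+1}2-1\big)+wj-(j-1),&p=3,\\[2pt] c\binom{j-1}2+(w-1)(j-1),&p=2.\end{cases}$$
For $p=2$ we have $w\neq1$, because the radical of an alternating map cannot have codimension one. The cases with $\gamma(1)\le0$ are therefore exactly those in the table.

If $j=1$, then $e_0=1$. In the remaining rows $p=2$ and $w=0$, so
$$\gamma(e)=c\Big(\binom j3-\binom{j-e}3\Big)-e(j-e).$$
For $j=2,3$ we have $\gamma(j)=\gamma(1)+j-1$, so $e_0=j$ by Theorem B. For $j=4$ and $c=1$, the values $\gamma(1),\dots,\gamma(4)$ are $0,0,1,4$, so (10) forces $e_0=1$. The last column now follows from (10). ∎

**Example (all orders).** Let $p>0$, and let $I=(a,\dots,a)$ have length $m=a(p-1)$, with $a,c\ge1$. The stratum $\Sigma^I$ is nonempty by Theorem B, and $\nu(I)=c(p^a-1)$. No regular partition with parts at most $a$ has $m+1$ parts, so $\gamma(e)=-e(a-e)$ and $e_0=a$. Hence
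$$d(I)=\min\big(a-1,\ n-c(p^a-1)\big).$$
For $r=n$ large, this equals $m/(p-1)-1$. Thus Thom–Boardman loci themselves attain the bound of Theorem A, and in every positive characteristic their singular loci can have arbitrarily large dimension.
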